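\documentclass[12pt]{article}
\usepackage{amssymb, latexsym, amsmath}

\newtheorem{pro}{Proposition}
\newenvironment{proof}
{\noindent {\em Proof}} {\hfill $\Box$}
\numberwithin{pro}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}

\begin{document}
\title{Failure of the Bernstein--Moser Theorem in Codimension Two\\ over Calabi--Yau Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct non-constant entire minimal graphs of codimension two
with bounded gradient over complete Calabi--Yau manifolds of
Euclidean volume growth that carry no such graph of codimension one.
The graphs are area-minimizing. Conical examples exist over the
conifold, and over Ricci-flat cones of every dimension at least five.
\end{abstract}

\section{Introduction}

Moser's version of the Bernstein theorem \cite{mo} says that an
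entire minimal graph of codimension one with bounded gradient is a
hyperplane. In higher codimension the same conclusion holds when the
Gauss image lies in a suitable region of the Grassmannian. See
\cite{fc} and \cite{jx} for general graphs, and Tsui--Wang \cite{tw}
and Yuan \cite{yu} for special Lagrangian ones. Some restriction is
needed. Lawson and Osserman \cite{lo} found a Lipschitz minimal
graphical cone of codimension three, and a special Lagrangian one was
found recently in \cite{bos}. Codimension two lies between Moser's
theorem and these examples. A preprint of Assimos and Jost \cite{aj}
states that, over $\R^n$, it behaves like codimension one.

In codimension one the rigidity persists under a Ricci curvature
bound. Let $X$ be complete, with nonnegative Ricci curvature,
Euclidean volume growth and quadratic curvature decay. Ding, Jost and
Xin \cite{djx} proved that an entire minimal graph $X\to\R$ of linear
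growth is constant unless $X$ is Euclidean. See also \cite{cgmr}. We
show that this theorem fails already in codimension two, even if $X$
is Ricci-flat K\"ahler and the graph is area-minimizing with bounded
gradient.

The graph of a map $f:(X,g)\to\R^2$ is minimal in the product
$X\times\R^2$ exactly when
\begin{equation}\label{mss}
G^{ij}\nabla_i\nabla_j f=0,\qquad G=g+df^{T}df .
\end{equation}

Our manifolds are those of Calabi \cite{ca}. Let $n\geq 6$ be even,
let $M$ be a Fano K\"ahler--Einstein manifold of real dimension
$n-4$, for instance a projective space, and give $B=\CP^1\times M$
the product metric with $\mathrm{Ric}=n\,g_B$. The unit circle bundle
$Y$ of the canonical bundle $K_B$ has a connection form $\eta$ with
$d\eta=2\omega_B$ and with period $4\pi/n$ on the fibers. The metric
\begin{equation}\label{calabi}
g=\chi^{-1}dr^2+\chi r^2\eta^2+r^2g_B,\qquad \chi=1-r^{-n},\quad r>1,
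\end{equation}
extends smoothly over the zero section $\{r=1\}$ to a complete
Ricci-flat K\"ahler metric on $K_B$. It is asymptotically conical,
so the theorem of \cite{djx} applies to it.

\vskip 10pt \noindent {\bf Theorem A} {\it There are constants $n_0$
and $\Lambda$ with the following property. For every even $n\geq n_0$
and every $M$ as above, the Calabi--Yau manifold $X=K_B$ admits a
smooth non-constant map $f:X\to\R^2$ whose graph is minimal and which
satisfies $|df|\leq\Lambda$ everywhere.} \vskip 10pt

These graphs are calibrated; this is Theorem C below. Their
blow-downs belong to a family of minimal cones that also exists in
low dimensions.

\vskip 10pt \noindent {\bf Theorem B} {\it Let $Y$ be a closed
Riemannian manifold of dimension $n-1$. Suppose there is a Riemannian
submersion with minimal fibers from $Y$ onto the round two-sphere of
curvature $K$, and that
\[
\frac{n-1}{2}<K<(n-2)^2 .
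\]
Then on the cone over $Y$ there is a nonzero Lipschitz solution of
(\ref{mss}) with values in $\R^2$, homogeneous of degree one and
smooth away from the vertex.} \vskip 10pt

Theorem B applies to the Ricci-flat cone over the Einstein product
$S^2\times S^{n-3}$ for every $n\geq5$, where $K=n-2$. It also
applies to the conifold $\{z_1z_2=z_3z_4\}$ with its Calabi--Yau cone
metric \cite{cdo}, where $n=K=6$.

These results do not decide the codimension two problem over $\R^n$,
and we neither use nor confirm the statement of \cite{aj}. The smooth
examples are obtained only in large dimensions.

The cones are found by shooting, with an equivariant ansatz in the
tradition of \cite{lo} and \cite{dy}. Solutions with large initial
slope are controlled by a first order equation for the K\"ahler
angle, a quantity familiar from \cite{cw} and \cite{wa}. When $n$ is
large, (\ref{calabi}) differs appreciably from a cone only in a layer
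of width $1/n$ around the zero section, and the factor $\CP^1$ does
not collapse there. This allows us to correct the conical solution by
a contraction argument.

\section{Proof of Theorems}

We begin with the reduction of (\ref{mss}) along a submersion.

\begin{pro}\label{reduce}
Let $\pi:X\to Q$ be a Riemannian submersion whose fibers have mean
curvature vector $-\nabla\log(\varrho\circ\pi)$ for a positive function
$\varrho$ on $Q$. For $f:Q\to\R^2$, the graph of $f\circ\pi$ is minimal
if and only if
\begin{equation}\label{weighted}
G^{ij}\nabla_i\nabla_jf+\langle\nabla\log\varrho,\nabla f\rangle=0,
\qquad G=g_Q+df^Tdf .
\end{equation}
\end{pro}

\begin{proof}.
The horizontal and vertical spaces remain orthogonal in the metric of
the graph, and the vertical metric is unchanged. On horizontal
vectors the Hessian of $f\circ\pi$ is the Hessian of $f$. Its
vertical trace is $-d(f\circ\pi)(H)$, where $H$ is the mean curvature
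vector of the fiber.
\end{proof}

\vskip 10pt
Equation (\ref{weighted}) says that the graph of $f$ in $Q\times\R^2$
is stationary for the area weighted by $\varrho$.

Let $g_0=ds^2+\sin^2\!s\,d\phi^2$ be the metric of the unit sphere.
For the cone in Theorem B we have $Q=(0,\infty)\times S^2$,
$g_Q=dr^2+K^{-1}r^2g_0$ and $\varrho=r^{n-3}$. We identify $\R^2$ with
$\C$ and look for
\begin{equation}\label{ansatz}
f=\frac{r}{\sqrt K}\,U,\qquad U=u(s)e^{i\phi}.
\end{equation}
Put
\[
\epsilon=\frac1K,\qquad \lambda=\frac{n-1}{K},\qquad
\gamma=\sqrt{1+\epsilon u^2},\qquad R=\sqrt{\sin^2s+u^2}.
\]
Then (\ref{weighted}) becomes
\begin{equation}\label{ode}
\frac{\gamma^2u''-\epsilon uu'^2}{\gamma^2+u'^2}
+\frac{u'\sin s\cos s-\gamma^2u}{R^2}+\lambda u=0 .
\end{equation}
We also consider $(\epsilon,\lambda)=(0,1)$, which is the limit of the
case $K=n$ as $n\to\infty$.

\begin{pro}\label{profile}
If $(n-1)/2<K<(n-2)^2$, then (\ref{ode}) has a solution, positive on
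$(0,\pi)$, for which $U=ue^{i\phi}$ is smooth on $S^2$. For $K=n$ and
$n$ large, it can be chosen so that each $C^j$ norm of $U$ is bounded
independently of $n$.
\end{pro}

\begin{proof}.
{\it Step 1: the initial value problem.} For $p=u/\sin s$, equation
(\ref{ode}) reads
\[
p''+2p'\cot s-(1-\epsilon)p
+\Gamma\bigl[p'\cot s-(1-\epsilon)p+(\lambda-2\epsilon)(1+p^2)p\bigr]=0,
\]
where $\Gamma=(\gamma^2+u'^2)/(\gamma^2(1+p^2))$. The function $\Gamma$
is smooth in $(s,p,p')$ and equals $1$ when $s=0$. The equation thus
has the form $p''+3p'/s=\Phi(s,p,p')$ with $\Phi$ smooth. The
contraction principle, applied to
$p'=s^{-3}\int_0^s t^3\Phi\,dt$, gives for each $A$ a unique local
$C^2$ solution with $p(0)=A$ and $p'(0)=0$. It depends smoothly on
$(A,\epsilon,\lambda)$. The map $U=p\sin s\,e^{i\phi}$ is $C^2$ near
the pole, and hence smooth by elliptic regularity.

Let $x=\int_0^u(1+\epsilon t^2)^{-1/2}dt$, so that $x'=u'/\gamma$, and
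let $\alpha=\arctan x'$. Then (\ref{ode}) is equivalent to
\begin{equation}\label{alpha}
\alpha'=\frac{\gamma u-x'\sin s\cos s}{R^2}-\frac{\lambda u}{\gamma}.
\end{equation}
This is the Euler--Lagrange equation of $\int W\sqrt{1+x'^2}\,ds$,
where $W=\gamma^{1-n}R$ if $\epsilon>0$, and $W=e^{-u^2/2}R$ in the
limiting case. Consequently
\[
(W\cos\alpha)'=\frac{\partial_sW}{\cos\alpha}\geq0
\qquad\hbox{on }(0,\pi/2].
\]
Since $W$ is bounded and tends to zero as $|u|\to\infty$, neither $u$
nor $u'$ can blow up. So every solution exists on $[0,\pi/2]$.

Call $A>0$ {\it admissible} if $u>0$ on $(0,\pi/2]$ and
$u'(\pi/2)>0$. This is an open condition. The linearization at $A=0$
is
\[
(p'\sin^3s)'=(2-\lambda)\,p\sin^3s ,
\]
and $\lambda<2$, so all small $A$ are admissible. Our main task is to
show that large $A$ are not.

\vskip 5pt
{\it Step 2: the K\"ahler angle.} Set $\beta=\arctan(u/\sin s)$ and
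$\psi=\alpha+\beta\in(-\pi,\pi)$. Then $\psi(0)=2\arctan A$. Since
$\beta'=(\gamma x'\sin s-u\cos s)/R^2$, equation (\ref{alpha}) gives
\begin{equation}\label{psi}
\psi'=\frac{(\gamma-\cos s)(u+x'\sin s)}{R^2}-\frac{\lambda u}{\gamma},
\qquad u+x'\sin s=\frac{R\sin\psi}{\cos\alpha}.
\end{equation}
While $u>0$, we have $\psi'<0$ at every zero of $\psi$. Hence
$\psi>0$ on $[0,\pi/2]$ whenever $A$ is admissible.

As long as $\psi>0$, the first term in $\psi'$ is nonnegative. Using
$\beta<\pi/2$ and $2\arctan A\geq\pi-2/A$, we then get
\begin{equation}\label{lower}
\alpha(s)\geq\frac\pi2-\frac2A-I(s),\qquad
I(s)=\int_0^s\frac{\lambda u}{\gamma}\,dt .
\end{equation}

\vskip 5pt
{\it Step 3: large $A$ when $\epsilon>0$.} Suppose there is a sequence
of admissible values $A\to\infty$. As $u/\gamma\leq\sqrt K$,
inequality (\ref{lower}) gives $x'\geq\cot(2/A+Cs)$ for small $s$. So
there is a fixed $s_0>0$ such that $u$ increases on $[0,s_0]$ and
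$u(s)\to\infty$ for each $s\in(0,s_0]$.

Put $\nu=(n-2)/\sqrt K$. By hypothesis $\nu>1$. As $u\to\infty$, both
\[
\frac{(\gamma-\cos s)u}{R^2}-\frac{\lambda u}{\gamma}
\qquad\hbox{and}\qquad
\frac{\gamma u}{R^2}-\frac{\lambda u}{\gamma}
\]
tend to $-\nu$, uniformly in $s$. Fix $H$ so that both are at most
$-1$ when $u\geq H$. By (\ref{alpha}), every critical point of $u$
with $u\geq H$ is a strict maximum. After passing to a subsequence,
one of two cases occurs.

In the first case $\min_{[s_0,\pi/2]}u\to\infty$. Fix a small
$\delta>0$. On $[\delta,\pi/2]$, equation (\ref{psi}) gives
\[
\psi'\leq-\nu+o(1)+\max(u',0)/u^2 .
\]
Since $u$ has at most one critical point there, the integral of the
last term is at most $1/u(\delta)=o(1)$. Therefore
$\psi(\pi/2)\leq\pi-\nu(\pi/2-\delta)+o(1)$, while
$\beta(\pi/2)\to\pi/2$. As $\nu>1$, this makes $\alpha(\pi/2)$
negative, contrary to admissibility.

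In the second case there is a fixed $H_1\geq H$ such that $u$ descends
monotonically from a maximum, whose value tends to infinity, to the
level $H_1$. Let it reach this level at $s_2$. Before it reaches
$2H_1$, the function $x$ drops by an amount tending to infinity. By the
mean value theorem, the descent contains a point $s_1$ with
$u(s_1)\geq2H_1$ and $\alpha(s_1)\to-\pi/2$. Thus $\psi(s_1)\to0$. On
the descent $\psi'\leq-1$ by (\ref{psi}), so
$s_2-s_1\leq\psi(s_1)\to0$. On the other hand, $\psi>0$ implies
$x'\geq-u/\sin s_0$ there. So $u$ needs an interval of definite length
to pass from $2H_1$ to $H_1$. This is a contradiction.

\vskip 5pt
{\it Step 4: large $A$ when $(\epsilon,\lambda)=(0,1)$.} Suppose that
$A\geq4$ and that $\psi>0$ on $[0,\pi/2)$. Then $u>0$ on $(0,\pi/2)$,
because $\psi=\alpha<0$ at a first zero of $u$. By the second identity
in (\ref{psi}), the function $m=u\tan(s/2)$ is increasing. With
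$c=1-\cos s\leq1$, the first identity becomes
\[
\psi'=\frac{c^2m'}{c^2+m^2}-u\leq\frac{m'}{1+m^2}-u .
\]
Integration gives $I(\pi/2)\leq3\pi/2$.

Let $s_1$ be the largest $s\leq\pi/2$ with $I(s)\leq1$. By
(\ref{lower}), $u$ increases on $[0,s_1]$. If $s_1<\pi/2$, then
$s_1u(s_1)\geq1$, so $m(s_1)\geq1/2$ and
\[
\frac{3\pi}{2}\geq\frac12\int_{s_1}^{\pi/2}\cot\frac s2\,ds .
\]
In either case $s_1\geq c_0$ for an absolute constant $c_0>0$. The
function $I$ is convex on $[0,c_0]$, so $I(s)\leq s/c_0$ there. Now
(\ref{lower}) gives $u'\geq\cot(2/A+s/c_0)$ on $[0,c_0]$. For large
$A$ this contradicts $I(c_0)\leq1$.

So there is $A_1$ for which $\psi$ has a first zero in $(0,\pi/2)$.
There $u>0$, and $\psi$ becomes negative. By continuous dependence,
$A_1$ is not admissible for any $(\epsilon,\lambda)$ near $(0,1)$.

\vskip 5pt
{\it Step 5: conclusion.} Let $A_*>0$ be the smallest value that is
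not admissible. The corresponding solution has $u\geq0$ on
$[0,\pi/2]$ and $u'(\pi/2)\geq0$. A zero of $u$ in $(0,\pi/2]$ would
also be a zero of $u'$, which is excluded by uniqueness. Hence $u>0$
on $(0,\pi/2]$ and $u'(\pi/2)=0$. Equation (\ref{ode}) is invariant
under $s\mapsto\pi-s$, so reflection gives the required solution.

If $K=n$ is large, then $A_*\leq A_1$ by Step 4. Continuous dependence
on $(A,\epsilon,\lambda)$ gives a uniform $C^2$ bound for $U$. Schauder
estimates on $S^2$ give the higher bounds.
\end{proof}

\vskip 10pt
\begin{proof}\textit{\,of Theorem A.}
Constants in this proof do not depend on $n$ or $M$. The factor
$\CP^1$ has curvature $K=n$. Let $U$ be given by Proposition
\ref{profile}.

Away from the zero section, $X$ is a Riemannian submersion over
$Q=(1,\infty)\times S^2$ with metric $\chi^{-1}dr^2+n^{-1}r^2g_0$. The
circle fibers of $Y$ are geodesics in each level set of $r$, and $B$
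is a product. So Proposition \ref{reduce} applies with
$\varrho=\sqrt\chi\,r^{n-3}$.

To include the zero section, we add an angle $\theta\in\R/2\pi\mathbb Z$
and put $T=n\log r$, so that $\chi=1-e^{-T}$. Let $D$ be the plane
with the metric
\[
g_D=\chi^{-1}dT^2+4\chi\,d\theta^2
=d\tau^2+4\tanh^2(\tau/2)\,d\theta^2,\qquad T=2\log\cosh(\tau/2).
\]
This is a fixed smooth complete surface of bounded geometry. The
function $T$ is smooth on it, and its derivatives of positive order
are bounded. Set
\[
Z=D\times S^2,\qquad \bar g=g_D+n\,g_0 .
\]
The metric $(r/n)^2\bar g$ fibers over $Q$ with circles of length
proportional to $\sqrt\chi\,r$. Hence, for maps independent of
$\theta$, our equation is (\ref{weighted}) on $(Z,(r/n)^2\bar g)$ with
weight $r^{n-4}$. A smooth map on $Z$ independent of $\theta$ is a
smooth function on $\{r\geq 1\}\times S^2$, and so defines a smooth map
on $X$.

From now on, norms and derivatives on $Z$ refer to $\bar g$, which has
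uniformly bounded geometry. Write $f=(r/n)F$. Then
\[
df=\frac rn\,\zeta,\qquad \zeta=dF+\frac1nF\,dT,
\]
and the norm of $df$ on $X$ equals $|\zeta|$. With
$\bar G=\bar g+\zeta^T\zeta$, the formula for a conformal change of
metric turns the equation into $\mathcal M(F)=0$, where
\begin{equation}\label{micro}
\mathcal M(F)=\bar G^{ij}\nabla_i\zeta_j+\langle dT,\zeta\rangle
+\frac1n\Bigl[(\bar G^{ij}\bar g_{ij}-4)\langle dT,\zeta\rangle
-\bar G^{ij}T_i\zeta_j\Bigr].
\end{equation}

The conical solution (\ref{ansatz}) corresponds to $F_0=\sqrt n\,U$,
for which
\[
\zeta_0=\sqrt n\,dU+n^{-1/2}U\,dT .
\]
The sphere in $Z$ has radius $\sqrt n$. So $\zeta_0$ is bounded, while
$\langle dT,\zeta_0\rangle$ and all derivatives of $\zeta_0$ of
positive order are $O(n^{-1/2})$. Thus $\mathcal M(F_0)$ is
$O(n^{-1/2})$ with all its derivatives. For $T\geq1$, it depends on $T$
only through $\chi$ and $d\chi/dT$, and its derivatives in these two
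variables are also $O(n^{-1/2})$. It vanishes when $\chi\equiv1$, since
that is the equation on the cone. Therefore
\begin{equation}\label{error}
|\nabla^j\mathcal M(F_0)|\leq C_j\,n^{-1/2}e^{-T}\qquad(j\geq0).
\end{equation}

Let $E^j$ be the space of maps $w:Z\to\R^2$ independent of $\theta$
with finite norm $\|w\|_j=\|e^{T/2}w\|_{C^{j,1/2}(Z)}$. Consider the
scalar operator
\[
\mathcal Lw=\Delta_Dw+\langle dT,dw\rangle+a^{kl}\nabla_k\nabla_lw,
\]
where $k,l$ are directions on $S^2$ and $(a^{kl})$ is the inverse of
$n(g_0+dU^TdU)$. It is uniformly elliptic with uniformly smooth
coefficients. On functions of $T$ it equals
$\chi\partial_T^2+\partial_T$. In particular
\[
\mathcal L\,e^{-T/2}=\Bigl(\frac\chi4-\frac12\Bigr)e^{-T/2}
\leq-\frac14e^{-T/2}.
\]
Solve $\mathcal Lw=q$ on $\{T\leq T_0\}$ with zero boundary values, use
this barrier, and let $T_0\to\infty$. Together with interior Schauder
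estimates, this gives a right inverse $\mathcal L^{-1}:E^0\to E^2$ of
uniformly bounded norm.

For $\|w\|_2\leq1$, formula (\ref{micro}) and the bounds on $\zeta_0$
give
\[
\bigl\|D\mathcal M(F_0+w)-\mathcal L\bigr\|_{E^2\to E^0}
\leq C\bigl(n^{-1/2}+\|w\|_2\bigr).
\]
Indeed, the right side bounds the difference between $\bar G^{-1}$ and
the principal coefficients of $\mathcal L$. It also bounds
$\nabla\zeta$, which multiplies the variation of $\bar G^{-1}$. All
other terms in the difference carry a factor $1/n$. By (\ref{error}),
the map
\[
w\longmapsto\mathcal L^{-1}\bigl(\mathcal Lw-\mathcal M(F_0+w)\bigr)
\]
is therefore a contraction of a ball of radius $Cn^{-1/2}$ in $E^2$,
once $n$ is large. Its fixed point satisfies $\mathcal M(F_0+w)=0$. By
Schauder estimates, $w$ is smooth and
\begin{equation}\label{small}
|\nabla^jw|\leq C_j\,n^{-1/2}e^{-T/2}\qquad(j\geq0).
\end{equation}
The resulting map
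\[
f=\frac{r}{\sqrt n}\,U+\frac rn\,w
\]
is smooth on $X$ and has minimal graph. It is unbounded because
$U\not\equiv0$, and $|df|=|\zeta|$ is bounded independently of $n$.
\end{proof}

\vskip 10pt
\begin{proof}\textit{\,of Theorem B.}
Take $U$ from Proposition \ref{profile}, define $f$ by (\ref{ansatz}),
and apply Proposition \ref{reduce}.
\end{proof}

\vskip 10pt
We next show that assuming the graph to be stable, or even
area-minimizing, does not restore rigidity. The argument adapts
Lawlor's vanishing calibrations \cite{la}, with the zero section
playing the role of the vertex of a cone.

\vskip 10pt \noindent {\bf Theorem C} {\it If $n_0$ is large enough,
the graph constructed in Theorem A is calibrated by an exact form. In
particular, it is area-minimizing in $X\times\R^2$.} \vskip 10pt

\begin{proof}\textit{\,of Theorem C.}
Use $F=(n/r)y$ as the coordinate on $\R^2$. The metric
$(r/n)^2\bar g+|dy|^2$ on $Z\times\R^2$ equals $(r/n)^2\hat g$, where
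\[
\hat g=\bar g+|dF+n^{-1}F\,dT|^2 .
\]
The graph $S\subset Z\times\R^2$ of $F_0+w$ is stationary for the
weighted volume $\mu=e^{T}\mathrm{vol}_{S}$ of $\hat g$. We take norms
with respect to $\hat g$.

Within bounded distance of $S$ we have $|F|\leq C\sqrt n$. Hence, by
(\ref{small}), on every ball of fixed radius centered on $S$, the
metric $\hat g$ and the submanifold $S$ are within $O(n^{-1/2})$ in
each $C^j$ of a product model. The model is
$D\times(\hbox{a two-plane})\subset D\times\R^4$, with $T$ a function on
$D$. In particular, for large $n$ the nearest point projection $\Pi$
onto $S$ is smooth on $\{\delta<13\}$, where $\delta$ is the distance
to $S$. It preserves $\theta$ by symmetry.

The function $J=e^{-T}|\Pi^*\mu|$ equals $1$ on $S$. Its gradient on
$S$ is the weighted mean curvature vector, which is zero. In the
product model $J\equiv1$. Therefore
\begin{equation}\label{jac}
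J\leq1+Cn^{-1/2}\delta^2 .
\end{equation}

Let $\bar\omega$ be the area form of $ng_0$. On $S\cong Z$ we have
$\mu=2e^Tv\,dT\wedge d\theta\wedge\bar\omega$, where
$v=v_0+O(n^{-1/2})$ and $v_0=\det(I+dU^TdU)^{1/2}$ is computed on the
unit sphere. So $\mu=d\xi$ with
\[
\xi=b\,d\theta\wedge\bar\omega,\qquad b=\int_0^T2e^{t}v\,dt .
\]
This form is smooth across $T=0$. Since $|d\theta|=1/(2\sqrt\chi)$, its
norm on $S$ is $(1+o(1))e^T\sqrt\chi$. Hence $|\Pi^*\xi|\leq2e^T$ for
large $n$.

Put $z=\delta^2/144$ and $h=\max(1-z,0)^3$. Then
$4|dh|^2=z(1-z)^4$ on $\{z\leq1\}$, and $dh$ is orthogonal to all
covectors pulled back by $\Pi$. It follows that, on $\{z\leq 1\}$,
\begin{equation}\label{norm}
e^{-2T}|d(h\,\Pi^*\xi)|^2\leq h^2J^2+4|dh|^2\leq(1-z)^4(J^2+z).
\end{equation}

It remains to transfer this form to $X\times\R^2$, where the circle
bundle is twisted. Write $h\,\Pi^*\xi=d\theta\wedge\kappa$, with
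$\kappa=h\,\Pi^*(b\,\bar\omega)$. The K\"ahler form of $\CP^1$ is
$\omega_1=n^{-2}\bar\omega$. The homotopy formula along the normal
geodesics of $S$ gives a one-form $\sigma$ with
\[
d\sigma=\Pi^*\omega_1-\omega_1,\qquad |\sigma|\leq Cn^{-2}\delta .
\]
Neither $\kappa$ nor $\sigma$ involves $\theta$ or $d\theta$, so both
may be regarded as forms on $X\times\R^2$. Define
\[
\vartheta=\frac n2\,\eta+n\sigma,\qquad
\Theta=n^{-4}\,d\bigl(\vartheta\wedge\kappa\wedge\mathrm{vol}_M\bigr).
\]
The form in parentheses is $C^2$ on all of $X\times\R^2$, because
$b\circ\Pi$ is a smooth multiple of $T$, and $T\eta$ is smooth on $X$.
We have $d\vartheta=n(\Pi^*\omega_1+\omega_M)$, whose product with
$\kappa\wedge\mathrm{vol}_M$ is zero. So
\[
\Theta=-n^{-4}\,\vartheta\wedge d\kappa\wedge\mathrm{vol}_M .
\]

The form $\frac n2\eta$ is orthogonal to $\sigma$. In the metric of
$X\times\R^2$ multiplied by $(n/r)^2$, its norm is
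$1/(2\sqrt\chi)=|d\theta|\geq1/2$. Thus
$|\vartheta|^2\leq|d\theta|^2(1+Cn^{-2}\delta^2)$. Returning to the
metric of $X\times\R^2$ multiplies the norm of a four-form by
$(n/r)^4$, and there $|\mathrm{vol}_M|=r^{4-n}$. By (\ref{jac}) and
(\ref{norm}), for large $n$ the squared comass of $\Theta$ on
$\{z\leq1\}$ is at most
\[
(1+Cn^{-2}\delta^2)(1-z)^4(J^2+z)\leq(1-z)^4(1+2z)\leq1 .
\]
Elsewhere $\Theta=0$. On the graph of $f$ we have $h=1$, $dh=0$ and
$\sigma=0$, so $\Theta$ restricts to its volume form. Stokes' theorem
now shows that the graph is area-minimizing.
\end{proof}

\vskip 10pt
Finally, Euclidean four-space lies exactly on the boundary of Theorem
B. The Hopf fibration of the unit three-sphere has $n=4$ and
$K=4=(n-2)^2$, so that $\nu=1$ in Step 3. The theorem does apply to
$\R^4$ with the cone metric $dr^2+a^2r^2g_{S^3}$ whenever
$1<a^2<8/3$, but it gives no information at $a=1$.

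\end{document}
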